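\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Beyond the $q$-Gaussian: the ARCH return distribution to arbitrary precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary return distribution of the ARCH(1) process, with memory parameter $b$ and $q_n$-Gaussian noise, has been approximated by the $q$-Gaussian of equal variance and kurtosis. We show that this approximation has the wrong tail exponent everywhere except on the curve $b=(q_n-1)/(5-3q_n)$, where it is known to be exact. We replace it by an {\it analytic} distribution made of one hypergeometric term and $N$ $q_n$-Gaussians, whose coefficients solve an explicit linear system. For $1\le q_n<5/3$ and every $b>0$ that admits a stationary state, its {\it relative} error is at most $Ke^{-c\sqrt N}$, {\it uniformly on the whole real line}. We also prove that no finite formula of this kind is exact off the curve. There, and in particular for Gaussian noise, the return distribution obeys no linear differential equation with polynomial coefficients.
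\end{abstract}

\pacs{05.40.-a, 05.90.+m, 89.65.Gh}

\maketitle

Many fluctuating quantities are amplified or damped by a random factor at each step, while being fed by a steady source. Populations, personal wealth and partition functions of disordered chains are examples. Their stationary distributions typically have power-law tails. The exponent is usually easy to find, but the amplitude of the tail and the shape of the rest of the distribution are not.

The best known example in finance is Engle's {\it autoregressive conditional heteroskedasticity} (ARCH) process \cite{engle}. Duarte Queir\'os and Tsallis \cite{qt} approximated its return distribution by a $q$-Gaussian with matched second and fourth moments, supported the choice by simulations, and later extended it to GARCH \cite{qt2}. Rigorous knowledge is partial. The tail exponent follows from the work of Kesten and Goldie \cite{kesten,goldie,haan}, while the tail amplitude is in general given only as an average over the unknown distribution or over random paths \cite{goldie,collamore}. One curve in parameter space is exactly solvable \cite{chamayou,pitt,pappert}. Series exist for Gaussian GARCH densities a {\it finite} number of steps ahead \cite{abadir}. General discretization schemes have {\it absolute} error bounds that decay algebraically \cite{knape,herve}, and these say nothing about the relative size of the far tail. Here we obtain the whole stationary density with controlled relative error, and determine when a closed form exists.

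The ARCH(1) process is
\begin{equation}
z_t=\sigma_t\,\omega_t,\qquad \sigma_t^2=a+b\,z_{t-1}^2\qquad(a,b>0),
\end{equation}
where the $\omega_t$ are independent, with a unit-variance $q_n$-Gaussian density $P_n(\omega)$ and $1\le q_n<5/3$. We put
\begin{equation}
\nu=\frac{3-q_n}{q_n-1},\qquad \alpha=\frac{\nu+1}{2},\qquad \lambda=b(\nu-2),
\end{equation}
with $\nu=\lambda=\infty$ for Gaussian noise. In terms of $x_t=\sqrt{b/a}\,z_t$, $\epsilon_t=\sqrt b\,\omega_t$ and $V(x)=\sqrt{1+x^2}$, the process reads $x_t=\epsilon_tV(x_{t-1})$. The density of $\epsilon_t$ is $k(x)=g(x^2)$, where
\begin{equation}
g(y)=\frac{\Gamma(\alpha)}{\sqrt{\pi\lambda}\,\Gamma(\nu/2)}\Bigl(1+\frac y\lambda\Bigr)^{-\alpha}\quad(q_n>1),\qquad
g(y)=\frac{e^{-y/2b}}{\sqrt{2\pi b}}\quad(q_n=1).
\end{equation}
Its moments are, for $-1<\mathrm{Re}\,s<\nu$,
\begin{equation}
\varphi(s)\equiv\langle|\epsilon|^s\rangle=\frac{\Gamma\bigl(\frac{1+s}2\bigr)}{\sqrt\pi}\times
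\begin{cases}\lambda^{s/2}\,\Gamma\bigl(\frac{\nu-s}2\bigr)/\Gamma\bigl(\frac\nu2\bigr)&(q_n>1),\\[2pt] (2b)^{s/2}&(q_n=1).\end{cases}
\end{equation}

A stationary state exists if and only if $\varphi'(0)=\langle\ln|\epsilon|\rangle<0$. It is then unique, with $V(x_t)^2=1+\epsilon_t^2+\epsilon_t^2\epsilon_{t-1}^2+\cdots$ \cite{nelson}. {\it This is our only assumption on $b$.} It holds for all $b\le1$, and for Gaussian noise up to $b\simeq3.56$. We write $p(x)$ for the stationary density of $x_t$, so that the returns have density $P(z)=\sqrt{b/a}\;p(\sqrt{b/a}\,z)$. Averaging over the previous value and setting it equal to $\sinh u$, we get
\begin{equation}
p(x)=\Bigl\langle\frac1V\,k\Bigl(\frac xV\Bigr)\Bigr\rangle=\int_{-\infty}^{\infty}p(\sinh u)\,k\Bigl(\frac{x}{\cosh u}\Bigr)\,du .\label{fix}
\end{equation}
In particular $p$ is even, continuous and positive. Below, $K$ and the constants in $O(\cdot)$ may change from line to line. They depend on $b$, $q_n$ and the auxiliary numbers $\eta$, $d$, but never on $x$ or on the discretization parameters $N$, $h$.

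We first need the tail of $p$, with a remainder. Since $\ln\varphi$ is strictly convex and diverges as $s\to\nu$, there is a unique $\mu\in(0,\nu)$ with
\begin{equation}
\varphi(\mu)=1 ,
\end{equation}
and $\varphi'(\mu)>0$. By Stirling's formula, $\varphi$ decays exponentially along vertical lines, uniformly in closed strips. The equation $\varphi(s)=1$ therefore has finitely many roots in such a strip. On $\mathrm{Re}\,s=\mu$ the only root is $\mu$, because $\ln|\epsilon|$ has a density. We can thus fix $\eta\in(0,2)$ such that $\mu+\eta<\nu$ and no root lies in $\mu<\mathrm{Re}\,s\le\mu+\eta$. Then
\begin{equation}
p(x)=C\,V(x)^{-1-\mu}\bigl[1+O\bigl(V(x)^{-\eta}\bigr)\bigr],\qquad C>0.\label{tail}
\end{equation}
This is a density version of Goldie's theorem \cite{goldie}, and it follows from the classical Mellin argument \cite{calan}. For $0<s<\mu$ we have $\varphi(s)<1$, so the series for $V^2$ gives $\langle V^s\rangle<\infty$ (by subadditivity if $s\le2$, by Minkowski's inequality otherwise). Let $D(s)=\langle V^s-|x|^s\rangle$. Since $|V^s-|x|^s|\le K|s|\,|x|^{\mathrm{Re}\,s-2}$ for $|x|\ge1$, the function $D$ is analytic in $0<\mathrm{Re}\,s<\mu+2$ and is $O(|s|)$ in closed substrips. Stationarity gives $\langle|x|^s\rangle=\varphi(s)\langle V^s\rangle$. Hence, for $x>0$,
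\begin{equation}
p(x)=\frac1{4\pi i}\int_{\mathrm{Re}\,s=\mu/2}\frac{\varphi(s)D(s)}{1-\varphi(s)}\,x^{-1-s}\,ds .
\end{equation}
Moving the contour to $\mathrm{Re}\,s=\mu+\eta$ yields Eq.~(\ref{tail}), with $C=D(\mu)/2\varphi'(\mu)$. As $p$ is positive and continuous, it follows that $K^{-1}\le p(x)V(x)^{1+\mu}\le K$.

Let us now examine the $q$-Gaussian, the maximizer of the nonextensive entropy \cite{tsallis}. If $\lambda=1$, then $p\propto V^{-\nu}$ solves Eq.~(\ref{fix}), because $\int(1+x^2+x'^2)^{-\alpha}dx'\propto V(x)^{-\nu}$. This is the known solvable curve \cite{chamayou,pitt,pappert}, which in the present variables is
\begin{equation}
b=\frac{q_n-1}{5-3q_n},\qquad q=\frac{1+q_n}{3-q_n},\qquad \mu=\nu-1 .\label{curve}
\end{equation}
The approximation $P'(z)$ of Ref.~\cite{qt} decays as $|z|^{-1-\mu'}$, with $\mu'=(3-q)/(q-1)$. It is defined when $\varphi(4)<1$, by equating its kurtosis $3(\mu'-2)/(\mu'-4)$ to the ARCH value $\langle\omega^4\rangle(1-b^2)/(1-b^2\langle\omega^4\rangle)$. With $\langle\omega^4\rangle=3(\nu-2)/(\nu-4)$, this condition reduces to
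\begin{equation}
b^2=\frac{\nu-\mu'}{(\nu-2)(\mu'-1)},\qquad 4<\mu'<\nu .\label{match}
\end{equation}

\medskip\noindent
{\bf (A)} {\it As $|z|\to\infty$, the ratio $P(z)/P'(z)$ tends to infinity if $\lambda>1$ (which includes all Gaussian noise), and to zero if $\lambda<1$.}
\medskip

To see this, fix $\kappa=\mu'/2>2$ and let $\beta=\nu/2>\kappa$ vary. By Eq.~(\ref{match}), $\lambda^2=4(\beta-1)(\beta-\kappa)/(2\kappa-1)$, which increases with $\beta$. Gauss's integral for the digamma function gives
\begin{align}
\frac{d\ln\varphi(\mu')}{d\beta}&=\frac\kappa2\Bigl[\frac1{\beta-1}+\frac1{\beta-\kappa}\Bigr]+\frac{\Gamma'(\beta-\kappa)}{\Gamma(\beta-\kappa)}-\frac{\Gamma'(\beta)}{\Gamma(\beta)}\nonumber\\
&=\int_0^\infty e^{-(2\beta-\kappa-1)w}\,\frac{(\kappa-2)\sinh\kappa w-\kappa\sinh[(\kappa-2)w]}{\sinh w}\,dw .
\end{align}
This is positive because $(\sinh w)/w$ increases. At $\beta=\kappa+\frac12$ we have both $\lambda=1$ and $\varphi(\mu')=1$. Hence $\varphi(\mu')-1$ has the sign of $\lambda-1$, also in the Gaussian limit $\beta\to\infty$, and so does $\mu'-\mu$. By Eq.~(\ref{tail}), this proves (A). For example, $q_n=1$ and $b=1/2$ give $\mu'=5$, whereas $\varphi(5)=2/\sqrt\pi>1$.

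We now construct a distribution free of this defect. The correct tail is carried by the $q$-Gaussian $V^{-1-\mu}$, of index $(3+\mu)/(1+\mu)$. One ARCH step maps it into
\begin{equation}
H(x)=\int_{-\infty}^\infty\frac{k(x/\cosh u)}{(\cosh u)^{1+\mu}}\,du
=k(0)\,B\bigl(\tfrac{1+\mu}2,\tfrac12\bigr)\times
\begin{cases}{}_2F_1\bigl(\alpha,\frac{1+\mu}2;1+\frac\mu2;-\frac{x^2}\lambda\bigr)&(q_n>1),\\[3pt]
{}_1F_1\bigl(\frac{1+\mu}2;1+\frac\mu2;-\frac{x^2}{2b}\bigr)&(q_n=1),\end{cases}\label{H}
\end{equation}
where $B$ is the beta function. (Substitute $\tau=1/\cosh^2u$ to obtain Euler's integral.) Choose an integer $N\ge1$ and a step $h>0$, and let $x_j=\sinh jh$, $V_j=\cosh jh$. We define
\begin{equation}
\boxed{\;p_N(x)=C_N\,H(x)+h\sum_{|j|<N}c_j\,k(x/V_j)\;}\label{pN}
\end{equation}
with $c_{-j}=c_j$, and $c_j=0$ for $|j|\ge N$. In the variable $z$, the sum consists of $N$ $q_n$-Gaussians of widths $\sqrt a\,\cosh jh$. The $N+1$ coefficients $C_N,c_0,\dots,c_{N-1}$ are fixed by the $N+1$ {\it linear} equations
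\begin{align}
C_NH(x_i)+h\sum_{|j|<N}c_j\,k(x_i/V_j)&=C_NV_i^{-1-\mu}+c_i\qquad(i=1,\dots,N),\label{col}\\
C_N\,B\bigl(\tfrac\mu2,\tfrac12\bigr)+h\sum_{|j|<N}c_jV_j&=1 .\label{norm}
\end{align}
The last one says that $\int p_N=1$. All entries are explicit, so $p_N$ is a ratio of two explicit determinants. On the curve (\ref{curve}) we have $H=V^{-1-\mu}$, and the system is solved by $c_j=0$, which gives the exact $q$-Gaussian. Trapezoidal discretization of such integral equations \cite{pirjol} and the closure of a finite grid by a Pareto tail \cite{toda} have both been used before. What is new, to our knowledge, is the following guarantee.

\medskip\noindent
{\bf (B)} {\it Fix $d\in(0,\pi/4)$ with $\sin^2d<\lambda$, and put
\begin{equation}
\delta=e^{-2\pi d/h}+e^{-\eta Nh},\qquad \Delta=(Nh+1/h)\,\delta .
\end{equation}
There are constants $K,\Delta_0>0$ such that, whenever $\Delta\le\Delta_0$, Eqs.~(\ref{col}) and (\ref{norm}) have a unique solution, $p_N$ is a positive probability density, and
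\begin{equation}
\sup_{x\in\mathbb R}\Bigl|\frac{p_N(x)}{p(x)}-1\Bigr|\le K\Delta,\qquad \Bigl|\frac{C_N}{C}-1\Bigr|\le K\Delta .\label{main}
\end{equation}
In particular, $h=\sqrt{2\pi d/\eta N}$ gives a relative error $O\bigl(\sqrt N\,e^{-\sqrt{2\pi d\eta N}}\bigr)$.}
\medskip

The choice $h=N^{-1/2}$ requires no knowledge of $\eta$ and still gives $O(e^{-c\sqrt N})$ for some $c>0$. The same relative bound holds for every tail probability, however small, and for every finite absolute moment. We prove (B) in four steps. Since $Nh+1/h\ge2$, a small $\Delta$ forces $\delta$ and $h$ to be small.

{\it (i) The quadrature error has the same tail as the integral.} For $0<s<\nu$, let $H_s$ be the integral in Eq.~(\ref{H}) with $\mu$ replaced by $s$. The substitution $w=x/\cosh u$ gives, for $x>0$,
\begin{equation}
x^{1+s}H_s(x)=2\int_0^x\frac{w^sk(w)\,dw}{\sqrt{1-w^2/x^2}}\;\longrightarrow\;\varphi(s)\qquad(x\to\infty).\label{Hs}
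\end{equation}
Indeed, dominated convergence applies for $w<x/2$, and the rest is $O(x^{1+s}k(x/2))$, which tends to zero. Thus $H_s\le KV^{-1-s}$.

Let $\zeta=u+iv$ with $|v|<d$, and $\gamma=\sqrt{\cos2d}$. We have $\cos d\,\cosh u\le|\cosh\zeta|\le\cosh u$ and $\mathrm{Re}\cosh^2\zeta=\cosh^2u\cos2v+\sin^2v$. Therefore
\begin{equation}
\mathrm{Re}\,\frac1{\cosh^2\zeta}\ge\frac{\gamma^2}{\cosh^2u},\qquad \mathrm{Re}\sinh^2\zeta\ge\gamma^2\sinh^2u-\sin^2d .\label{strip}
\end{equation}
In the half-plane $\mathrm{Re}\,y>-\lambda$, the function $g$ is analytic and $|g(y)|\le g(\mathrm{Re}\,y)$. It decreases on the real axis, and $g(y-\sin^2d)\le Kg(y)$ for $y\ge0$. The first inequality in (\ref{strip}) then gives $|k(x/\cosh\zeta)|\le k(\gamma x/\cosh u)$ for real $x$. The second, together with Eq.~(\ref{fix}) and $V\ge1$, shows that $p(\sinh\zeta)$ is analytic in the strip, with
\begin{equation}
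|p(\sinh\zeta)|\le Kp(\gamma\sinh u)\le K(\cosh u)^{-1-\mu}.
\end{equation}

We use the following standard theorem \cite{trefethen}. If $f$ is analytic in $|v|<d$, tends to zero uniformly at infinity there, and $\int|f(u+iv)|\,du\le M$ for all $|v|<d$, then $|h\sum_jf(jh)-\int f|\le2M/(e^{2\pi d/h}-1)$. Let $\psi$ be analytic in the strip with $|\psi(\zeta)|\le K(\cosh u)^{-1-s}$. For $f=\psi(\zeta)k(x/\cosh\zeta)$ we may take $M=KH_s(\gamma x)$, so
\begin{equation}
h\sum_{j\in\mathbb Z}\psi(jh)\,k(x/V_j)=\int_{-\infty}^\infty\psi(u)\,k\Bigl(\frac x{\cosh u}\Bigr)du+O\bigl(e^{-2\pi d/h}\,V(x)^{-1-s}\bigr).\label{quad}
\end{equation}
This applies to $\psi=(\cosh\zeta)^{-1-\mu}$ and $\psi=p(\sinh\zeta)$ with $s=\mu$, and to $\psi=p(\sinh\zeta)(\cosh\zeta)^{\mu/2}$ with $s=\mu/2$.

{\it (ii) The ratio $p_N/p$ is nearly an average.} Put $W_j=p(x_j)$ for $|j|<N$ and $W_j=CV_j^{-1-\mu}$ for $|j|\ge N$. By Eq.~(\ref{tail}), $W_j=p(x_j)[1+O(\delta)]$ for all $j$. Equations (\ref{fix}) and (\ref{quad}) then give
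\begin{equation}
\tilde p(x)\equiv h\sum_{j\in\mathbb Z}W_j\,k(x/V_j)=p(x)[1+O(\delta)] .
\end{equation}
The numbers $Q_j(x)=hW_jk(x/V_j)/\tilde p(x)$ are positive and sum to one. They are the transition probabilities of a discretized, time-reversed process.

Now take {\it arbitrary} real coefficients $C_N,c_j$ in Eq.~(\ref{pN}), and define $r_j$ by
\begin{equation}
W_jr_j=C_NV_j^{-1-\mu}+c_j\qquad(j\in\mathbb Z).
\end{equation}
The sequence $r$ is even and equals $C_N/C$ for $|j|\ge N$. The map $(C_N,c_0,\dots,c_{N-1})\mapsto(r_0,\dots,r_N)$ is a linear bijection, and
\begin{equation}
p_N(x)=h\sum_jW_jr_jk(x/V_j)+Cr_N\Bigl[H(x)-h\sum_jV_j^{-1-\mu}k(x/V_j)\Bigr].
\end{equation}
The bracket is $O(\delta)\,p(x)$ by Eq.~(\ref{quad}). With $\|r\|=\max_j|r_j|$, we obtain, uniformly in $x$,
\begin{equation}
\frac{p_N(x)}{p(x)}=\sum_jQ_j(x)\,r_j+O(\delta\|r\|).\label{avg}
\end{equation}
Equations (\ref{col}) state that $p_N(x_i)=W_ir_i$. They therefore imply
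\begin{equation}
\Bigl|r_i-\sum_jQ_j(x_i)\,r_j\Bigr|\le\chi\equiv K\delta\|r\|\qquad(1\le i\le N).\label{harm}
\end{equation}

{\it (iii) The reversed process drifts to the origin.} Apply Eq.~(\ref{quad}) to $\psi=p(\sinh\zeta)(\cosh\zeta)^{\mu/2}$. By Eq.~(\ref{tail}), the integral there equals $CH_{\mu/2}(x)+O(H_{\mu/2+\eta}(x))$. Dividing by $\tilde p(x)$, we find
\begin{equation}
\sum_jQ_j(x)V_j^{\mu/2}=V^{\mu/2}\Bigl[V^{1+\mu/2}H_{\mu/2}(x)+O(V^{-\eta})+O(\delta)\Bigr],\qquad V=V(x).
\end{equation}
The bracket is bounded, and by Eq.~(\ref{Hs}) its first term tends to $\varphi(\mu/2)<1$. Jensen's inequality thus provides constants $R,K_1,K_2>0$ such that, for small $\delta$,
\begin{equation}
\sum_jQ_j(x)\ln V_j\le\ln V(x)-K_1+K_2\,\mathbf 1_{\{|x|\le R\}} .\label{drift}
\end{equation}
Moreover, $Q_0(x)=hp(0)k(x)/\tilde p(x)\ge K_3h$ for $|x|\le R$, with a constant $K_3>0$. Define $\Phi_0=0$ and, for $j\ne0$, $\Phi_j=\min(\ln V_j,\ln V_N)+K_2/(K_3h)$. The term $-Q_0K_2/(K_3h)$ compensates the last term of Eq.~(\ref{drift}), so
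\begin{equation}
\sum_jQ_j(x_i)\Phi_j\le\Phi_i-K_1\quad(1\le i\le N),\qquad 0\le\Phi_j\le K(Nh+1/h).\label{lyap}
\end{equation}

{\it (iv) A maximum principle completes the proof.} Suppose Eqs.~(\ref{col}) hold, and let $f_j=\pm(r_j-r_0)-\chi\Phi_j/K_1$. This sequence is even, constant for $|j|\ge N$, and $f_0=0$. By Eqs.~(\ref{harm}) and (\ref{lyap}), $f_i\le\sum_jQ_j(x_i)f_j$ for $1\le i\le N$. A positive maximum $f_i$ would satisfy $f_i\le[1-Q_0(x_i)]f_i$, which is impossible. Hence $f\le0$ for both signs, that is,
\begin{equation}
\max_j|r_j-r_0|\le K\Delta\|r\| .
\end{equation}
For small $\Delta$ this gives $\|r\|\le2|r_0|$, and then $r_j=r_0[1+O(\Delta)]$ for all $j$. In particular, $r_0=0$ forces $r=0$. The $N$ homogeneous equations (\ref{col}) in $N+1$ unknowns therefore have a solution space of dimension exactly one. On that space Eq.~(\ref{avg}) gives $p_N=r_0\,p\,[1+O(\Delta)]$, so $\int p_N=r_0[1+O(\Delta)]$. Equation (\ref{norm}) thus selects a unique solution, with $r_0=1+O(\Delta)$. Since $C_N/C=r_N$, both bounds in Eq.~(\ref{main}) follow. Positivity follows from the first of them, and (B) is proved.

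The square root in the exponent is intrinsic to sums of noise densities, even for a much weaker notion of error.

\medskip\noindent
{\bf (C)} {\it Let $E_N$ be the infimum of $\int|p(x)-\sum_{j=1}^Nw_jk(x/s_j)/s_j|\,dx$ over all real weights $w_j$ and all widths $s_j>0$. Then}
\begin{equation}
K^{-1}N^{-1/2}e^{-2\pi\sqrt{\mu N}}\le E_N\le Ke^{-\sqrt{2\pi d\mu N}} .
\end{equation}

For the upper bound, take $h\sum_{|j|<N}p(x_j)k(x/V_j)$. By Eqs.~(\ref{tail}) and (\ref{quad}) its error is $O(e^{-2\pi d/h}+e^{-\mu Nh})$, and we choose $h=\sqrt{2\pi d/\mu N}$. For the lower bound we adapt the trigonometric moment argument that Ma, Wu and Yang devised for Gaussian location mixtures \cite{ma}. Let $E$ be the error of a given sum. Integration against $|x|^{i\xi}$, with $\xi$ real, gives
\begin{equation}
|\varphi(i\xi)|\,\Bigl|\langle V^{i\xi}\rangle-\sum_jw_js_j^{i\xi}\Bigr|\le E .
\end{equation}
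By the product formula for the gamma function, $|\Gamma(\frac{\nu-i\xi}2)|/\Gamma(\frac\nu2)$ increases with $\nu$, and at $\nu=1$ it equals $[\cosh(\pi\xi/2)]^{-1/2}$. Hence $|\varphi(i\xi)|\ge e^{-\pi|\xi|/2}$. Given $T>0$, choose $\Theta(\ell)=\sum_{m=0}^Na_me^{2\pi im\ell/T}$, with $\sum|a_m|^2=1$, vanishing at the $N$ points $\ln s_j$. Expanding $|\Theta|^2$ yields
\begin{equation}
\langle|\Theta(\ln V)|^2\rangle\le(N+1)\,e^{\pi^2N/T}E .
\end{equation}
The density of $\ell=\ln V=\ln\cosh u$ is $2p(\sinh u)\cosh u/\tanh u\ge K^{-1}e^{-\mu\ell}$. The range $0<\ell<T$ alone therefore contributes at least $K^{-1}Te^{-\mu T}$ to the left side. Taking $T=\pi\sqrt{N/\mu}$ proves (C).

It remains to ask whether some other finite combination of special functions could be exact. A function is called {\it holonomic} if it satisfies a nontrivial linear differential equation with polynomial coefficients. This class is closed under sums, products, integration and algebraic changes of variable \cite{stanley}. It contains all $q$-Gaussians (even with complex $q$), the Bessel, Whittaker, ${}_pF_q$ and Meijer functions, and every $p_N$.

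\medskip\noindent
{\bf (D)} {\it The return distribution is holonomic, on any interval, if and only if $\lambda=1$, in which case it is the $q$-Gaussian of Eq.~(\ref{curve}). For Gaussian noise it is never holonomic.}
\medskip

Sufficiency was shown above. For the converse we use the familiar principle that a differential equation can accommodate only finitely many singular features \cite{flajolet}. We show that stationarity turns any equation for $p$ into another one, and that repeating this step requires infinitely many such features.

Suppose that $p$ is holonomic on an interval. Then so is $G(y)=p(\sqrt y)=\langle V^{-1}g(y/V^2)\rangle$. Since $G$ is analytic for $\mathrm{Re}\,y>-\lambda$, its equation holds throughout that region. After multiplication by a power of $y$, any nonzero operator annihilating $G$ takes the form
\begin{equation}
L=\sum_{i=0}^Iy^iA_i(\vartheta),\qquad \vartheta=y\frac d{dy},
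\end{equation}
with polynomials $A_i$. We call such an $L$ an {\it annihilator}.

Write $g(y)=\sum g_my^m$. Then $G(y)=\sum g_mM_my^m$ near $y=0$, where $M_m=\langle V^{-2m-1}\rangle$. In the variable $\tau=1/V^2=1/(1+y)$, where $y=x^2$ has density $y^{-1/2}G(y)$, we have
\begin{equation}
M_m=\int\tau^m\rho(\tau)\,d\tau,\qquad \rho=(1+y)^{3/2}y^{-1/2}G(y)\quad(0<\tau<1),\label{rho}
\end{equation}
and $\rho=0$ outside $(0,1)$. The ratio $g_{m+1}/g_m$ equals $-(m+\alpha)/[\lambda(m+1)]$ for $q_n>1$, and $-1/[2b(m+1)]$ for $q_n=1$. Take the coefficient of $y^{m+I}$ in $LG=0$ and multiply it by $(m+1)_I/g_m$, where $(\cdot)_j$ is the rising factorial. This gives $\sum_{j=0}^IB_j(m)M_{m+j}=0$ for all $m\ge0$, with the polynomials
\begin{equation}
B_j(m)=A_{I-j}(m+j)\,(m+j+1)_{I-j}\times\begin{cases}(-\lambda)^{-j}(m+\alpha)_j&(q_n>1),\\ (-2b)^{-j}&(q_n=1).\end{cases}\label{Bj}
\end{equation}
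Consider the operator
\begin{equation}
\tilde L=\sum_{j=0}^IB_j\Bigl(-\tau\frac d{d\tau}-1\Bigr)\,\tau^j .
\end{equation}
The recurrence says that all moments of the compactly supported generalized function $\tilde L\rho$ vanish. Hence $\tilde L\rho=0$ on $\mathbb R$. This has two consequences.

(a) {\it The coefficient of the highest derivative in $\tilde L$ vanishes at $\tau=1$.} Otherwise every generalized solution would be a classical one near $\tau=1$ \cite{hormander}, hence analytic there. But $\rho$ vanishes to the right of this point and is positive to the left.

(b) {\it Inserting Eq.~(\ref{rho}) into $\tilde L\rho=0$ on $(0,1)$ gives a new annihilator $L_1$ of $G$}, after multiplication by suitable powers of $y$ and $1+y$.

Take first $q_n>1$ and $\lambda\ne1$. Let $J=\max_i\deg A_i$, and let $\Lambda(y)\not\equiv0$ be the polynomial multiplying $\vartheta^J$ in $L$. By Eq.~(\ref{Bj}), $\tilde L$ has order $I+J$ and leading coefficient $\pm\tau^{I+J}(-\tau/\lambda)^I\Lambda(-\lambda/\tau)$. So (a) gives $\Lambda(-\lambda)=0$, and (b) shows that the corresponding polynomial of $L_1$ is
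\begin{equation}
\Lambda_1(y)\propto y^{n_1}(1+y)^{n_2}\,\Lambda\bigl(-\lambda(1+y)\bigr)\label{L1}
\end{equation}
for some integers $n_1,n_2$. Define $y_1=-\lambda$ and $y_{l+1}=-\lambda(1+y_l)$, that is,
\begin{equation}
y_l=-\lambda\,\frac{1-(-\lambda)^l}{1+\lambda}.
\end{equation}
Since $\lambda\ne1$, these points are distinct and nonzero. None equals $-1$, for the next would then be zero. We know that $\Lambda(y_1)=0$ for {\it every} annihilator. If $\Lambda(y_l)=0$ for every annihilator, then $\Lambda_1(y_l)=0$, and Eq.~(\ref{L1}) gives $\Lambda(y_{l+1})=0$. By induction the polynomial $\Lambda$ has infinitely many zeros, a contradiction.

Take now $q_n=1$. Call $l>0$ a {\it slope} of $L$ if the maximum of $li+\deg A_i$ over the nonzero $A_i$ is attained at two or more values of $i$. An operator has finitely many slopes, and multiplication by a power of $y$ does not change them. By Eq.~(\ref{Bj}),
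\begin{equation}
\tilde L=\sum_i\tau^{I-i}\tilde A_i\Bigl(\tau\frac d{d\tau}\Bigr),\qquad \deg\tilde A_i=\deg A_i+i .
\end{equation}
By (a), the leading coefficient of $\tilde L$ is not a monomial in $\tau$. So the maximum of $i+\deg A_i$ is attained at least twice, and $1$ is a slope of every annihilator. In (b) we have $\tau\,d/d\tau=-(1+1/y)\vartheta$, and therefore, up to a power of $y$,
\begin{equation}
L_1=\sum_i(1+y)^i\,\tilde A_i\Bigl(-\Bigl(1+\frac1y\Bigr)\vartheta-1+\frac1{2y}\Bigr).
\end{equation}
Give $y$ the weight $l>0$ and $\vartheta$ the weight $1$, so that $l$ is a slope exactly when two or more monomials have the highest weight. Moving $\vartheta$ past a power of $y$ only adds terms of lower weight. The heaviest monomial of the $i$th term of $L_1$ is thus $y^i\vartheta^{\deg A_i+i}$, of weight $(l+1)i+\deg A_i$. These monomials are distinct and cannot cancel. Hence $l$ is a slope of $L_1$ if and only if $l+1$ is a slope of $L$. By induction every annihilator has all the slopes $1,2,3,\dots$, again a contradiction. This proves (D).

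To summarize, the ARCH(1) return distribution is exactly a $q$-Gaussian on one curve, and everywhere else it lies outside the class of holonomic functions. It is nevertheless given to relative precision $\varepsilon$, for all returns at once, by Eq.~(\ref{pN}) with $O(\ln^2(1/\varepsilon))$ terms. The same linear system yields the Kesten--Goldie amplitude. The constants $K$ and $\Delta_0$ have not been evaluated and are not claimed to be uniform in $(b,q_n)$. The lower bound in (C) concerns sums without the term $H$, and we have not shown that the rate in (B) is optimal when that term is allowed. Compactly supported noise ($q_n<1$) and GARCH processes have transition densities that are not analytic, and their treatment is left open.

\begin{thebibliography}{99}
\bibitem{engle} R. F. Engle, Econometrica {\bf 50}, 987 (1982).
\bibitem{qt} S. M. Duarte Queir\'os and C. Tsallis, {\it Bridging the ARCH model for finance and nonextensive entropy}, arXiv:cond-mat/0401181.
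\bibitem{qt2} S. M. Duarte Queir\'os and C. Tsallis, {\it On the connection between financial processes with stochastic volatility and nonextensive statistical mechanics}, arXiv:cond-mat/0502151.
\bibitem{kesten} H. Kesten, Acta Math. {\bf 131}, 207 (1973).
\bibitem{goldie} C. M. Goldie, Ann. Appl. Probab. {\bf 1}, 126 (1991).
\bibitem{haan} L. de Haan, S. I. Resnick, H. Rootz\'en and C. G. de Vries, Stoch. Process. Appl. {\bf 32}, 213 (1989).
\bibitem{collamore} J. F. Collamore and A. N. Vidyashankar, {\it Tail estimates for stochastic fixed point equations via nonlinear renewal theory}, arXiv:1103.2317.
\bibitem{chamayou} J.-F. Chamayou and G. Letac, J. Theor. Probab. {\bf 4}, 3 (1991).
\bibitem{pitt} M. K. Pitt and S. G. Walker, J. Am. Stat. Assoc. {\bf 100}, 554 (2005).
\bibitem{pappert} S. Pappert and H. Joe, {\it Copula-based time series for non-Gaussian and non-Markovian stationary processes}, arXiv:2604.01500.
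\bibitem{abadir} K. M. Abadir, A. Luati and P. Paruolo, {\it GARCH density and functional forecasts}, arXiv:1812.08409.
\bibitem{knape} M. Knape and R. Neininger, {\it Approximating perpetuities}, arXiv:0711.1099.
\bibitem{herve} L. Herv\'e and J. Ledoux, {\it State-discretization of $V$-geometrically ergodic Markov chains and convergence to the stationary distribution}, arXiv:1910.03366.
\bibitem{nelson} D. B. Nelson, Econometric Theory {\bf 6}, 318 (1990).
\bibitem{calan} C. de Calan, J.-M. Luck, Th. M. Nieuwenhuizen and D. Petritis, J. Phys. A {\bf 18}, 501 (1985).
\bibitem{tsallis} C. Tsallis, J. Stat. Phys. {\bf 52}, 479 (1988).
\bibitem{pirjol} D. Pirjol and L. Zhu, {\it Discrete sums of geometric Brownian motions, annuities and Asian options}, arXiv:1609.07558.
\bibitem{toda} \'E. Gouin-Bonenfant and A. A. Toda, Quantitative Economics {\bf 14}, 201 (2023).
\bibitem{trefethen} L. N. Trefethen and J. A. C. Weideman, SIAM Rev. {\bf 56}, 385 (2014), Theorem 5.1.
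\bibitem{ma} Y. Ma, Y. Wu and P. Yang, {\it On the best approximation by finite Gaussian mixtures}, arXiv:2404.08913.
\bibitem{stanley} R. P. Stanley, Eur. J. Combin. {\bf 1}, 175 (1980).
\bibitem{flajolet} P. Flajolet, S. Gerhold and B. Salvy, Electron. J. Combin. {\bf 11}(2), A2 (2005).
\bibitem{hormander} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I} (Springer, Berlin, 1983), Sec.~3.1.
\end{thebibliography}

\end{document}
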